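\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\qed{\hfill$\Box$\par\medskip}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\vol{{\rm vol}}

\title{{\bf Counting Cohen-Macaulay monomial curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the proportion of arithmetically Cohen-Macaulay curves
among the monomial curves of degree $N$ in $\P^3$ tends to $3/\pi^2$.
More generally, the corresponding limit exists for birational simplicial
projections of Veronese varieties of fixed dimension and codimension.
It is positive, and it decays exponentially with the codimension.
We also show that the number of arithmetically Cohen-Macaulay monomial
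curves of degree $N$, in all projective spaces together,
is $2^{N/2+O(\sqrt N)}$.
\end{abstract}

\section{Introduction}

A set of coprime integers $0<a_1<\cdots<a_c<N$ defines a curve
$$
(t_0^N: t_0^{N-a_1}t_1^{a_1}:\cdots: t_0^{N-a_c}t_1^{a_c}: t_1^N)
$$
in $\P^{c+1}$, called a {\it monomial curve} of degree $N$.
We call it {\it Cohen-Macaulay} when its homogeneous coordinate ring is so.
The problem of deciding which monomial curves, and more generally which
monomial projections of Veronese varieties, have this property goes back
to Gr\"obner \cite{Gr}. Several criteria are known for an individual curve
(\cite{BSV}, \cite{CN}, \cite{GSW}, \cite{HS}).
Reid and Roberts \cite{RR} studied how often the property holds. They showed
that the number of Cohen-Macaulay monomial curves of degree $N$ grows
exponentially, but is a vanishing fraction of the number of all monomial
curves of degree $N$.
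This leaves two problems: to find the rate of growth, and to find the
limiting proportion of Cohen-Macaulay curves in a fixed projective space.
To our knowledge both have remained open, and even in $\P^3$ the limit
was not known to exist.
In this paper, we determine the rate of growth, prove that the limit exists
in every projective space, and evaluate it in $\P^3$.

We first restate the Cohen-Macaulay property as a condition on the lattice
of relations which makes sense for an arbitrary real lattice, and which is
locally constant off a null set (Propositions \ref{prop:Criterion} and
\ref{prop:LocallyConstant}).
It follows that the limit exists and is positive, for simplicial
projections of any dimension (Theorem \ref{thm:Existence}).
In codimension $c$ the limit is $O(2^{-c})$ (Theorem \ref{thm:Decay}).

For curves in $\P^3$, the density of Cohen-Macaulay curves near a given
value of $(a_1/N,a_2/N)$ is $6/\pi^2$ times the Rogers dilogarithm of
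a cross-ratio of $0,a_1,a_2,N$ (Theorem \ref{thm:Dilogarithm}).
Its mean value is $3/\pi^2=0.3039\ldots$ (Theorem \ref{thm:SpaceCurves}).
When the codimension is unrestricted, a different, combinatorial argument
shows that the rate of growth is $\sqrt2$ (Theorem \ref{thm:Growth}).

Equidistribution in the space of lattices was applied to Frobenius numbers
by Marklof \cite{Ma}, and to circulant graphs by Marklof and
Str\"ombergsson \cite{MS}. Our passage to the limit follows their strategy.
For Frobenius numbers with three arguments, the limit law was computed
by Ustinov \cite{Us}.

\section{Simplicial projections and optimal points}

In this section, we express the Cohen-Macaulay property in terms of
a lattice and a family of linear forms.

Let ${\bf k}$ be any field, and $\N$ the set of nonnegative integers.
Fix $r\geq 1$. Let $A=(a_1,\ldots,a_c)$ be a matrix whose columns are
distinct vectors in $\N^{r+1}$ with coordinate sum $N$, none of them
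a multiple of a unit vector. Put
$$
T={\bf k}[t_0^N,\ldots,t_r^N],\qquad R_A=T[t^{a_1},\ldots,t^{a_c}].
$$
Let $A'$ be the $r\times c$-matrix over $\Z/N\Z$ obtained from $A$ by
deleting the row of $t_0$.
We say that $A$ is {\it admissible} if $A':\Z^c\to(\Z/N\Z)^r$ is surjective.
This means that the monomials map $\P^r$ birationally onto
${\rm Proj}\,R_A\subset\P^{r+c}$.
For $r=1$, the admissible matrices are the monomial curves of degree $N$,
with an ordering of the $c$ exponents. Put
$$
L_A=\{\,u\in\Z^c\,:\,A'u=0\,\}=\{\,u\in\Z^c\,:\,Au\in N\Z^{r+1}\,\}.
$$
Sorting monomials by their exponents modulo $N$, we obtain
a decomposition of $T$-modules
\begin{equation}
\label{eq:Decomposition}
R_A=\bigoplus_{\gamma\in\Z^c/L_A}R_\gamma,\qquad
R_\gamma=\sum_{u\in\gamma\cap\N^c}T\,t^{Au}.
\end{equation}
The next lemma is well known (see \cite{GSW}, \cite{HoaS}).

\begin{lemma}
\label{lemma:Cyclic}
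The ring $R_A$ is Cohen-Macaulay if and only if each $R_\gamma$ is generated
over $T$ by one monomial.
\end{lemma}

{\bf Proof.}
Since $R_A$ is finite over the polynomial ring $T$, it is Cohen-Macaulay
exactly when it is free, that is, when every $R_\gamma$ is free.
Each $R_\gamma$ is multigraded and torsion-free of rank one.
\qed

For $x\in\R^c$, we write $|x|=x_1+\cdots+x_c$, and $x=x_+-x_-$
with $x_\pm\geq 0$ of disjoint supports. Thus $\|x\|_1=|x_+|+|x_-|$.
Let $\Omega$ be the set of real $(r+1)\times c$-matrices with positive entries
and all column sums equal to $1$. We regard the rows
$\alpha_0,\ldots,\alpha_r$ of $\alpha\in\Omega$ as linear forms on $\R^c$.

Let $\Lambda\subset\R^c$ be a lattice, and $f$ a linear form with positive
coefficients. A point $x\geq0$ is {\it $f$-optimal} if it minimizes $f$ on
$(x+\Lambda)\cap\R^c_{\geq0}$. Every coset of $\Lambda$ in $\R^c$ contains
such a point. We call the pair $(\alpha,\Lambda)$ {\it coherent}
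if every coset contains a point which is $\alpha_i$-optimal for all $i$.
This property is unchanged when $\Lambda$ is dilated.

\begin{proposition}
\label{prop:Criterion}
Suppose that $A/N\in\Omega$. Then $R_A$ is Cohen-Macaulay if and only if
$(A/N,L_A)$ is coherent.
\end{proposition}

{\bf Proof.}
The monomial $t^{Au}$, with $u\in\gamma\cap\N^c$, generates $R_\gamma$
exactly when $Au\leq Av$ for all $v\in\gamma\cap\N^c$.
So Lemma \ref{lemma:Cyclic} gives the condition of coherence for the cosets
contained in $\Z^c$. The other cosets impose nothing new, because for
$x\in\R^c$ and $z\in L_A$ the inequalities $x+z\geq0$ and
$\lfloor x\rfloor+z\geq0$ are equivalent.
\qed

Let $X_c=SL_c(\R)/SL_c(\Z)$ be the space of lattices of covolume one,
with its invariant probability measure $\mu$. Let $\lambda$ be the uniform
probability measure on $\Omega$, and ${\cal C}\subset\Omega\times X_c$
the set of coherent pairs. We call $(\alpha,\Lambda)$ {\it generic} if none
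of the forms $z_1,\ldots,z_c,\alpha_0(z),\ldots,\alpha_r(z)$ vanishes
at a nonzero $z\in\Lambda$. For each $\alpha$, almost every $\Lambda$ gives
a generic pair.

\begin{proposition}
\label{prop:LocallyConstant}
Every generic pair has a neighborhood which is either contained in
${\cal C}$ or disjoint from ${\cal C}$. In particular, the boundary of
${\cal C}$ is a null set.
\end{proposition}

{\bf Proof.}
Let $(\alpha^*,\Lambda^*)$ be generic. Consider the pairs
$(\alpha,\Lambda)$ with $\Lambda=g\Lambda^*$, where $(\alpha,g)$ runs over
a small compact neighborhood of $(\alpha^*,1)$.
There are constants $K_0,\epsilon>0$ such that every coset of every such
$\Lambda$ meets $[0,K_0]^c$, and every entry of every such $\alpha$ is
at least $\epsilon$. An $\alpha_i$-optimal point $x$ then satisfies
$\epsilon|x|\leq\alpha_i(x)\leq cK_0$.
Hence all optimal points lie in $[0,K)^c$ for a constant $K$.
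Choose a finite set $Z\subset\Lambda^*\setminus\{0\}$ such that $gZ$ always
contains the nonzero points of $\Lambda\cap[-K,K]^c$.

Let ${\cal N}_i$ be the set of points $x\geq0$ which are not
$\alpha_i$-optimal. We claim that
\begin{equation}
\label{eq:NonOptimal}
{\cal N}_i=\bigcup_{z\in gZ,\ \alpha_i(z)>0}(z_++\R^c_{\geq0}).
\end{equation}
If $x\geq z_+$ and $\alpha_i(z)>0$, then $x-z$ is a better point than $x$.
Conversely, let $x\in{\cal N}_i$. If $x\in[0,K]^c$, then the difference $z$
between $x$ and an optimal point of its coset belongs to $gZ$, and it
satisfies $\alpha_i(z)>0$ and $x\geq z_+$. If $x_j>K$ for some $j$, we apply
this argument to the non-optimal point $Ke_j\leq x$. This proves the claim.

By genericity, we may shrink the neighborhood so that the numbers
$$
\alpha_i(gz),\quad (gz)_j,\quad (gz-gz')_j\qquad(z,z'\in Z,\ z\neq z')
$$
are nonzero and of constant sign. Two distinct $\alpha_i$-optimal points of
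a coset would differ by an element of $gZ$ on which $\alpha_i$ vanishes.
So each coset has only one $\alpha_i$-optimal point, and coherence means
${\cal N}_0=\cdots={\cal N}_r$. By (\ref{eq:NonOptimal}), these equalities
depend only on the signs of the $\alpha_i(gz)$ and on which relations
$(gz)_+\leq(gz')_+$ hold. These data are constant on the neighborhood.
\qed

The following necessary condition will give our upper bounds.

\begin{lemma}
\label{lemma:Obstruction}
Let $(\alpha,\Lambda)$ be coherent. Put $f=\alpha_1$ and
$f'=\sum_{i\neq1}\alpha_i$. For every $z\in\Lambda$ with $f(z)>0>f'(z)$,
there exists $y\in\Lambda$, linearly independent of $z$, such that
$$
z_++y\geq0\quad\mbox{and}\quad|z_++y|\leq\|z\|_1/2.
$$
\end{lemma}

{\bf Proof.}
The points $z_+$ and $z_-$ lie in one coset. Let $x$ be a point of this coset
which is optimal for all $\alpha_i$. Then
$$
|x|=f(x)+f'(x)\leq f(z_-)+f'(z_+)<\min(|z_+|,|z_-|).
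$$
Since $z$ has entries of both signs, the line $z_++\R z$ meets
$\R^c_{\geq0}$ in the segment from $z_+$ to $z_-$.
By the strict inequality, $x$ is not on this segment.
Hence $y=x-z_+$ has the required properties.
\qed

\section{Existence of the density}

Let $\rho_{r,c}(N)$ denote the proportion of admissible
$(r+1)\times c$-matrices with column sums $N$ for which $R_A$ is
Cohen-Macaulay. In this section, we prove that it converges.
There are no admissible matrices for $c<r$ and $N>1$. For $c=r$ we have
$L_A=N\Z^c$, so each $\gamma\cap\N^c$ has a least element, and $R_A$ is always
Cohen-Macaulay. We therefore assume $c>r$.

Let ${\cal H}_N$ be the set of lattices $L\subset\Z^c$ with
$\Z^c/L\simeq(\Z/N\Z)^r$. It is a single $SL_c(\Z)$-orbit, and its size tends
to infinity with $N$. The equidistribution theorem for Hecke points
(\cite{COU}, \cite{EO}) states that
\begin{equation}
\label{eq:Hecke}
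\lim_{N\to\infty}\frac1{|{\cal H}_N|}\sum_{L\in{\cal H}_N}\psi(N^{-r/c}L)
=\int_{X_c}\psi\,d\mu
\end{equation}
for every continuous function $\psi$ of compact support.
We need a joint version. Results of this kind are proved in \cite{EMSS} and
\cite{EHL}; we derive the form we use from (\ref{eq:Hecke}).

\begin{lemma}
\label{lemma:Joint}
Let $B$ run over the surjective homomorphisms $\Z^c\to(\Z/N\Z)^r$.
As $N\to\infty$, the pairs $(B/N,\,N^{-r/c}\ker B)$ become equidistributed
in $(\R/\Z)^{r\times c}\times X_c$.
\end{lemma}

{\bf Proof.}
It suffices to average the functions
$$
\exp(2\pi\sqrt{-1}\,{\rm tr}(BM)/N)\,\psi(N^{-r/c}\ker B),
$$
where $M$ is an integral $c\times r$-matrix and $\psi$ is as above.
The surjections with the same kernel $L$ as $B$ are the $gB$ with
$g\in GL_r(\Z/N\Z)$. Thus the case $M=0$ is (\ref{eq:Hecke}).

Suppose that the $i$-th column $m$ of $M$ is nonzero. Fix $B$ such that
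$N^{-r/c}L$ is in the support of $\psi$, and let $q$ be the order of $b=Bm$.
Since $qm$ is a nonzero vector of $L$, we have $q\geq\delta N^{r/c}$, where
$\delta>0$ depends only on $m$ and $\psi$.
The $i$-th row $g_i$ of $g$ contributes the term $g_i\cdot b$ to
${\rm tr}(gBM)$. Averaging first over the multiples of $g_i$ by units, we get
a normalized Ramanujan sum. Its absolute value is at most $1/\varphi(q')$,
where $q'$ is the order of $g_i\cdot b$ and $\varphi$ is Euler's function.

Modulo $q$, the row $g_i$ is uniformly distributed over the unimodular vectors
of $(\Z/q\Z)^r$, of which there are at least $q^{r-1}\varphi(q)$.
The map $w\mapsto w\cdot b$ sends $(\Z/q\Z)^r$ onto a cyclic group of
order $q$, with fibers of size $q^{r-1}$. So $g_i\cdot b$ takes each value
with probability at most $1/\varphi(q)$.
The average of the exponential over $g$ is therefore bounded by
$$
\sum_{q'|q}\frac{\varphi(q')}{\varphi(q)}\cdot\frac1{\varphi(q')}
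=\frac1{\varphi(q)}\sum_{q'|q}1 .
$$
This tends to zero uniformly in $L$.
\qed

For $\alpha\in\Omega$, put
$$
P(\alpha)=\mu\{\,\Lambda\in X_c\,:\,(\alpha,\Lambda)\mbox{ is coherent}\,\}.
$$

\begin{theorem}
\label{thm:Existence}
Let $c>r\geq1$.
\begin{enumerate}
\item
The limit $\rho_{r,c}=\lim_{N\to\infty}\rho_{r,c}(N)$ exists and equals
$\int_\Omega P\,d\lambda$. More generally, let $U\subset\Omega$ be a nonempty
open set with null boundary. Then the proportion of Cohen-Macaulay rings among
the admissible $A$ with $A/N\in U$ tends to the mean value of $P$ on $U$.
\item
We have $0<\rho_{r,c}<1$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Deleting the row $\alpha_0$ embeds $\Omega$ in $(\R/\Z)^{r\times c}$ as an open
set with null boundary. The entries of an admissible $A$ are less than $N$,
so $A$ is determined by $A'$. A surjection $B$ with $B/N\in\Omega$ comes from
an admissible matrix unless it has two equal columns. An admissible matrix
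has $A'/N$ in $\Omega$ or on its boundary. The exceptions in both directions
lie in a fixed closed null set, so they are negligible by
Lemma \ref{lemma:Joint}. By Proposition \ref{prop:LocallyConstant}, we may
apply that lemma to the sets $U\times X_c$ and ${\cal C}\cap(U\times X_c)$.
Proposition \ref{prop:Criterion} now gives the first statement.

If all entries of $\alpha$ equal $1/(r+1)$, then $(\alpha,\Lambda)$ is coherent
for every $\Lambda$. Taking a generic such pair, we see from
Proposition \ref{prop:LocallyConstant} that ${\cal C}$ has an interior point.
Hence $\rho_{r,c}>0$.

Finally, consider the pairs for which some $z\in\Lambda$ satisfies
$f(z)>0>f'(z)$, while $\|y\|_1>2\|z\|_1$ for all $y\in\Lambda$ independent of
$z$. They form an open set. It is nonempty: choose $\alpha$ with $f$ and $f'$
not proportional, and take a lattice generated by a very short $z$ and
$c-1$ long vectors, all mutually orthogonal.
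The vector $y$ in Lemma \ref{lemma:Obstruction} has
$\|y\|_1\leq\frac32\|z\|_1$, so no pair in this open set is coherent.
Hence $\rho_{r,c}<1$.
\qed

\section{Monomial curves in $\P^3$}

In this section, we take $r=1$ and $c=2$, and compute $P$ and its mean value.

Let $f$ be a linear form on $\R^2$ with positive coefficients.
We call a basis $(u,v)$ of a lattice {\it $f$-reduced} if
$$
u_1>0>u_2,\quad v_2>0>v_1,\quad u+v\in\R^2_{>0},\quad f(u)>0,\quad f(v)>0.
$$
Such a basis has positive determinant, since $u_1>-v_1$ and $v_2>-u_2$.
The next lemma is the real form of the familiar L-shaped diagram
(see \cite{He}, \cite{WC}). A related description of the Cohen-Macaulay
lattice ideals of codimension two is given in \cite{PS}.

\begin{lemma}
\label{lemma:LShape}
Let $\Lambda\in X_2$, and suppose that none of $z_1,z_2,f(z)$ vanishes
at a nonzero $z\in\Lambda$. Then $\Lambda$ has exactly one $f$-reduced basis
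$(u,v)$, and the set of $f$-optimal points is
$$
E=\bigl([0,u_1)\times[0,v_2)\bigr)\setminus(u+v+\R^2_{\geq0}).
$$
The set $E$ determines $(u,v)$.
\end{lemma}

{\bf Proof.}
The three lines $z_1=0$, $z_2=0$ and $f=0$ are irrational with respect to
$\Lambda$. They give three distinct ends of the trivalent tree dual to the
Farey tessellation of $\Lambda$. The median of these ends is a Farey triangle
with one vertex in each of the three arcs into which the lines divide
$\P^1(\R)$. Represent two of its vertices by primitive vectors $u,v$ with
$u_2<0<f(u)$ and $v_1<0<f(v)$. They form a basis, and $u_1,v_2>0$.
The third vertex is spanned by $u+v$ or $u-v$, and its two coordinates have
the same sign. This excludes $u-v$. Since $f(u+v)>0$, the basis is $f$-reduced.

Now let $(u,v)$ be any $f$-reduced basis. From a point $x\geq0$ outside $E$
we can subtract one of $u,v,u+v$ without leaving $\R^2_{\geq0}$.
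So $E$ contains the set $O$ of optimal points.
The set $O$ is a Borel fundamental domain for $\Lambda$, and has area $1$.
The area of $E$ is $u_1v_2-u_2v_1=1$ as well. If there were a point
$x\in E\setminus O$, then $x+[0,\delta)^2$ would lie in $E\setminus O$ for small
$\delta>0$, which is impossible. Hence $E=O$.
The corners of $E$ give $u_1$, $v_2$ and $u+v$, and thus $u$ and $v$.
This also proves the uniqueness.
\qed

Recall the Rogers dilogarithm
$$
{\cal L}(x)=-\frac12\int_0^x
\left(\frac{\log(1-y)}y+\frac{\log y}{1-y}\right)dy\qquad(0\leq x\leq1).
$$
It satisfies ${\cal L}(x)+{\cal L}(1-x)={\cal L}(1)=\pi^2/6$.

\begin{theorem}
\label{thm:Dilogarithm}
Let $\alpha_1=(\xi,\eta)$ and $\alpha_0=(1-\xi,1-\eta)$ with $0<\xi<\eta<1$.
Then
$$
P(\alpha)=\frac6{\pi^2}\,{\cal L}(\chi),\qquad\mbox{where}\quad
\chi=\frac{\xi(1-\eta)}{\eta(1-\xi)}.
$$
\end{theorem}

{\bf Proof.}
A generic pair is coherent exactly when $\alpha_0$ and $\alpha_1$ have the
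same optimal points. By Lemma \ref{lemma:LShape}, the number of bases of
$\Lambda$ which are reduced for both forms is then one, and otherwise it is
zero. Integrating this number over $X_2$ and unfolding, we see that
$P(\alpha)$ is the Haar measure of the set ${\cal B}$ of matrices
$(u,v)\in SL_2(\R)$ which are reduced for both forms.
The Haar measure which induces $\mu$ is
$\zeta(2)^{-1}\delta(\det(u,v)-1)\,du\,dv$ (see \cite{Si}).

Write $u=p(1,-s)$ and $v=q(-t,1)$ with $p,q,s,t>0$. Then
$\det(u,v)=pq(1-st)$ and $du\,dv=pq\,dp\,dq\,ds\,dt$.
After the elimination of $q$, the measure becomes
$$
\frac6{\pi^2}\,\frac{dp}p\,\frac{ds\,dt}{(1-st)^2}.
$$
The set ${\cal B}$ is given by
$$
s<\frac\xi\eta,\qquad t<\frac{1-\eta}{1-\xi},\qquad t<\frac pq<\frac1s .
$$
Since $p/q=p^2(1-st)$, the integral over $p$ equals $-\frac12\log(st)$.
Putting $y=st$ and integrating over $s$, we obtain
$$
P(\alpha)=\frac3{\pi^2}\int_0^\chi\frac{\log(1/y)\log(\chi/y)}{(1-y)^2}\,dy .
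$$
The right-hand side tends to zero with $\chi$, and its derivative is
$$
\frac3{\pi^2\chi}\int_0^\chi\frac{\log(1/y)}{(1-y)^2}\,dy
=-\frac3{\pi^2}\left(\frac{\log\chi}{1-\chi}+\frac{\log(1-\chi)}\chi\right)
=\frac6{\pi^2}\,{\cal L}'(\chi).
$$
\qed

\begin{theorem}
\label{thm:SpaceCurves}
As $N\to\infty$, the proportion of Cohen-Macaulay curves among the monomial
curves of degree $N$ in $\P^3$ tends to $3/\pi^2$.
\end{theorem}

{\bf Proof.}
By Theorems \ref{thm:Existence} and \ref{thm:Dilogarithm}, the limit
$\rho_{1,2}$ is the mean value of $(6/\pi^2){\cal L}(\chi)$ on the triangle
$0<\xi<\eta<1$. Put $h(x)=-x\log x/(1-x)$. Then $h(0+)=0$ and $h(1-)=1$.
The fraction of the triangle on which $\chi<x$ is
$$
2\int_0^1\frac{x\eta\,d\eta}{1-(1-x)\eta}
=\frac{2x(x-1-\log x)}{(1-x)^2}=2xh'(x).
$$
Since $2x{\cal L}'(x)=h(x)-\log(1-x)$, we have
$$
1-\rho_{1,2}=\frac6{\pi^2}\int_0^1{\cal L}'(x)\cdot2xh'(x)\,dx
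=\frac6{\pi^2}\int_0^1\bigl(h(x)-\log(1-x)\bigr)h'(x)\,dx .
$$
Here $\int_0^1hh'\,dx=1/2$. The expansion
$h'(x)=\sum_{n\geq1}(1-x)^{n-1}/(n+1)$ gives
$$
-\int_0^1\log(1-x)\,h'(x)\,dx=\sum_{n\geq1}\frac1{n^2(n+1)}=\frac{\pi^2}6-1 .
$$
Therefore $1-\rho_{1,2}=1-3/\pi^2$.
\qed

\begin{example}
{\rm
For $(\xi,\eta)=(1/3,1/2)$ we have $\chi=1/2$ and $P=1/2$.
Thus about half of the curves with $a_1$ near $N/3$ and $a_2$ near $N/2$
are Cohen-Macaulay. The density tends to $1$ as $\xi$ approaches a fixed
$\eta$, and to $0$ as $\xi$ approaches $0$.
}
\end{example}

\begin{remark}
{\rm
By \cite{CDD}, a monomial curve is Cohen-Macaulay exactly when its
$A$-hypergeometric system has rank $N$ for every parameter.
So the rank jumps at some parameter for a proportion $1-3/\pi^2$
of the monomial curves in $\P^3$.
}
\end{remark}

\section{Large codimension}

In this section, we bound $\rho_{r,c}$ from above. We use the following mean
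value formulas, which hold for $c\geq3$ (\cite{Si}, \cite{Ro}, \cite{Sc}).
\begin{enumerate}
\item[(a)]
Let $W\subset\R^c$ be a bounded Borel set with $W\cap(-W)=\emptyset$.
The number of primitive vectors of $\Lambda\in X_c$ in $W$ has mean and
variance both equal to $\vol(W)/\zeta(c)$.
\item[(b)]
Let $F\geq0$ be a Borel function on $\R^c\times\R^c$. The sum of $F(z,y)$ over
the linearly independent pairs $z,y\in\Lambda$ has mean $\iint F\,dz\,dy$.
\end{enumerate}

Let $f$ and $f'$ be as in Lemma \ref{lemma:Obstruction}, and let
$\theta(\alpha)$ be the fraction of the ball $\|z\|_1\leq1$ on which
$f(z)>0>f'(z)$.

\begin{lemma}
\label{lemma:SecondMoment}
If $c\geq3$ and $\theta(\alpha)>0$, then
$P(\alpha)\leq8\cdot2^{-c}\theta(\alpha)^{-1/2}$.
\end{lemma}

{\bf Proof.}
Put $\theta=\theta(\alpha)$ and $\epsilon=2^{-c}\theta^{-1/2}$, and define
$D>0$ by $D^c/c!=\epsilon$. The set
$$
W=\{\,z\,:\,\|z\|_1\leq2D,\ f(z)>0>f'(z)\,\}
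$$
has volume $\theta4^c\epsilon=1/\epsilon$. Let $Y_1$ be the number of primitive
vectors of $\Lambda$ in $W$. By (a), its mean and variance are
$m=1/(\epsilon\zeta(c))$. Let $Y_2$ be the number of linearly independent pairs
$z,y\in\Lambda$ with $z\in W$, $z_++y\geq0$ and $|z_++y|\leq D$.
By (b), its mean is $\epsilon\,\vol(W)=1$.

If $(\alpha,\Lambda)$ is coherent, then $Y_2\geq Y_1$ by
Lemma \ref{lemma:Obstruction}. In that case $Y_1\leq m/2$ or $Y_2\geq m/2$.
The inequalities of Chebyshev and Markov give
$$
P(\alpha)\leq\frac4m+\frac2m=6\zeta(c)\epsilon\leq8\epsilon .
$$
\qed

\begin{theorem}
\label{thm:Decay}
There is an absolute constant $K$ such that $\rho_{r,c}\leq Kr\,2^{-c}$
for all $c>r\geq1$.
\end{theorem}

{\bf Proof.}
We may assume $c\geq3$. Let $\bar f$ and $\sigma^2$ be the mean and the
variance of the coefficients $f_1,\ldots,f_c$ of $f$. For almost all $\alpha$
we have $\sigma>0$. In a suitable orthonormal basis of the plane which they
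span, $f$ and $f'$ are $\sqrt c\,(\bar f,\sigma)$ and
$\sqrt c\,(1-\bar f,-\sigma)$. Both have length at most $\sqrt c$, and their
determinant is $-c\sigma$. Hence the angle between them is at least $\sigma$.

The number $\theta(\alpha)$ is also the probability of the cone $f>0>f'$ for
the density $2^{-c}\exp(-\|z\|_1)$. The projection of this distribution to
the above plane, scaled by $1/\sqrt2$, is isotropic and log-concave.
An isotropic log-concave density on $\R^2$ is bounded below by a positive
absolute constant on the disc of radius $1/9$ (see \cite{LV}).
It follows that $\theta(\alpha)\geq\kappa\sigma$ with an absolute $\kappa>0$.

Put $l=\lfloor c/2\rfloor\geq c/3$. Then
$$
\sigma^2\geq\frac1{2c}\sum_{j=1}^l(f_{2j}-f_{2j-1})^2
\geq\frac1{6l}\sum_{j=1}^l(f_{2j}-f_{2j-1})^2 .
$$
With respect to $\lambda$, the $f_j$ are independent, and each has density
$r(1-x)^{r-1}\leq r$ on $(0,1)$. By the convexity of $x\mapsto x^{-1/4}$,
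$$
\int_\Omega\sigma^{-1/2}\,d\lambda
\leq6^{1/4}\int_\Omega|f_2-f_1|^{-1/2}\,d\lambda\leq6^{1/4}\cdot4r .
$$
It remains to integrate the bound of Lemma \ref{lemma:SecondMoment}.
\qed

\section{Monomial curves of unrestricted codimension}

In this section, we identify a monomial curve of degree $N$ with its set of
exponents $S=\{0,a_1,\ldots,a_c,N\}$, and we let $c$ vary.
We estimate the number $C(N)$ of those $S$ which are Cohen-Macaulay.
The summands in (\ref{eq:Decomposition}) are now indexed by the exponent of
$t_1$ modulo $N$. A {\it gap} of $S$ is an element of
$\{1,\ldots,N-1\}\setminus S$.

\begin{lemma}
\label{lemma:Gaps}
If $S$ is Cohen-Macaulay, then every gap $m$ satisfies $m\notin S+S$ or
$m+N\notin S+S$.
\end{lemma}

{\bf Proof.}
Otherwise $t_0^{2N-m}t_1^m$ and $t_0^{N-m}t_1^{N+m}$ belong to one summand
$R_\gamma$. The generator of this summand divides both, and has the same
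exponents modulo $N$. So it is $t_0^{N-m}t_1^m$, which means $m\in S$.
\qed

To count sets with many missing sums, we pass to independent sets in
a regular graph, as Alon \cite{Al} did for sum-free sets.
By the theorem of Kahn \cite{Ka} and Zhao \cite{Zh}, a simple $k$-regular graph
on $n$ vertices has at most $(2^{k+1}-1)^{n/2k}$ independent sets.
Intervals below are intervals of integers.

\begin{lemma}
\label{lemma:MissingSums}
Let $1\leq k\leq h\leq p$. There are at most $2^{p/2+p/2k+2h}$ sets
$B\subset[1,p]$ such that $B+B$ misses at least $k$ elements of $(p-h,p]$.
\end{lemma}

{\bf Proof.}
There are at most $2^{2h}$ ways to choose $B\cap(p-h,p]$ and a set
$H\subset(p-h,p]$ of $k$ missing sums. Join $x,y\in\Z/p\Z$ when $x+y$ is
congruent to an element of $H$; loops are allowed.
A sum of two elements of $[1,p-h]$ lies in $[2,2p-2h]$, so it is congruent to
an element of $H$ only if it belongs to $H$.
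Hence $B\cap[1,p-h]$ spans no edge and no loop.

Let $I$ be the number of vertex sets with this property.
Take two copies of the graph, and replace each pair of corresponding loops by
one edge between the copies. The result is a simple $k$-regular graph on $2p$
vertices with at least $I^2$ independent sets. Thus $I^2\leq2^{p+p/k}$.
\qed

\begin{theorem}
\label{thm:Growth}
For $N\geq62$, we have
$$
2^{\lfloor N/2\rfloor-32}\leq C(N)\leq2^{N/2+O(\sqrt N)}.
$$
In particular, $\lim_{N\to\infty}C(N)^{1/N}=\sqrt2$.
\end{theorem}

{\bf Proof.}
We begin with the upper bound. Put $k=\lceil\sqrt N\rceil$ and $h=20k$.
Cut $[1,N-1]$ into consecutive blocks of length $h$, followed by a remainder
of length less than $h$. Let $S$ be Cohen-Macaulay. Call a gap $m$ a
{\it left gap} if $m\notin S+S$, and a {\it right gap} if $m+N\notin S+S$.
The reflection $x\mapsto N-x$ exchanges the two notions.

Let $(p-h,p]$ be the last block with at least $k$ left gaps, and put $p=0$ if
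there is none. Let $(q,q+h]$ be the first block with $q\geq p$ which has
at least $k$ right gaps. If there is none, let $(q,N-1]$ be the remainder.
We count the sets $S$ with given $p$ and $q$.

By Lemma \ref{lemma:MissingSums}, there are at most $2^{p/2+p/2k+2h}$
possibilities for $S\cap[1,p]$. Put $p'=N-1-q$. There are at most
$2^{p'/2+p'/2k+2h}$ possibilities for $S\cap(q,N-1]$: this follows from the
same lemma after reflection, and it is trivial if $p'<h$.
By Lemma \ref{lemma:Gaps}, each block in $(p,q]$ has fewer than $2k=h/10$ gaps.
The binary entropy of $1/10$ is less than $1/2$, so such a block can be filled
in at most $\sum_{i\leq h/10}\binom hi\leq2^{h/2}$ ways.
Summing over $p$ and $q$, we obtain
$$
C(N)\leq N^2\,2^{N/2+N/2k+4h}=2^{N/2+O(\sqrt N)}.
$$

We turn to the lower bound. Put $M=\lfloor N/2\rfloor$, and let
$S'\subset[0,M]$ satisfy $S'+S'=[0,2M]$. Then $0,1\in S'$, and we claim that
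$S=S'\cup\{N\}$ is Cohen-Macaulay. The summand of residue $0$ is $T$.
For $0<m<N$, put $e=1$ if $m\in S'$, and $e=2$ otherwise.
Since $m\leq2M$, the monomial $t_0^{eN-m}t_1^m$ belongs to the ring.
Suppose that $j$ elements of $S'$ have sum $m+iN$. If $i=0$, then $j\geq e$.
If $i\geq1$, then $j\geq2i+1\geq i+e$. In both cases the corresponding monomial
$t_0^{(j-i)N-m}t_1^{m+iN}$ lies in $T\,t_0^{eN-m}t_1^m$.
The claim follows from Lemma \ref{lemma:Cyclic}.

We count these sets $S'$ by the argument of Martin and O'Bryant \cite{MO}.
Let $S'$ contain $[0,15]$ and $[M-15,M]$, and include each of the other $M-31$
elements of $[0,M]$ independently with probability $1/2$. Then $S'+S'$ contains
$[0,30]$ and $[2M-30,2M]$. For $31\leq s\leq M$, there are at least $s/2$
disjoint pairs with sum $s$. So $s\notin S'+S'$ with probability at most
$(3/4)^{s/2}$, and the same bound holds for $2M-s$. Since
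$2\sum_{s\geq31}(3/4)^{s/2}<1/2$, at least $2^{M-32}$ of the sets satisfy
$S'+S'=[0,2M]$.
\qed

\end{document}
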